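# A short proof of the existence of quasi-periodic solutions of the forced Kirchhoff equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Corsi and Montalto on quasi-periodic solutions of the forced Kirchhoff equation on $\mathbb T^d$. It uses no tame estimates, no separation of singular sites and no quoted multiscale theorem. It also removes their quadratic Diophantine hypothesis, gives smooth solutions for smooth forcing, and applies to bounded domains and closed manifolds.

## 1. Introduction

Consider
$$
v_{tt}-\Big(1+\varepsilon\int_{\mathbb T^d}|\nabla v|^2dx\Big)\Delta v=\varepsilon f(\lambda\bar\omega t,x),\qquad \lambda\in[1/2,3/2].
$$
The vector $\bar\omega\in\mathbb R^\nu$ is fixed. For some $\gamma>0$ and some integer $\sigma\ge\nu$, it satisfies
$$
|\bar\omega\cdot\ell|\ge\gamma|\ell|^{-\sigma}\qquad(\ell\in\mathbb Z^\nu\setminus\{0\}),\tag{1}
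$$
where $|\ell|$ is the maximum norm. Put $D=\bar\omega\cdot\partial_\varphi$. Quasi-periodic solutions with frequency $\lambda\bar\omega$ correspond to solutions $v(\varphi,x)$ on $\mathbb T^\nu\times\mathbb T^d$ of
$$
\lambda^2D^2v-\Big(1+\varepsilon\int_{\mathbb T^d}|\nabla v|^2dx\Big)\Delta v=\varepsilon f.\tag{2}
$$

### Previous results

Baldi [1] constructed periodic solutions in every dimension, with periodic or Dirichlet boundary conditions. Montalto [12] constructed linearly stable quasi-periodic solutions for $d=1$.

For general $\nu$ and $d$, the best result I know is that of Corsi and Montalto [8, Theorem 1.1]. They assume (1) with $\sigma=\nu$, together with a Diophantine condition on the products $\bar\omega_i\bar\omega_j$. They prove that there are $q(\nu,d)$ and $s(\nu,d)$ such that, for $f\in C^q$ of mean zero, (2) has a solution in $H^s$ for all $\lambda$ in a Borel set whose measure tends to $1$ as $\varepsilon\to0$.

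Later KAM results treat different problems, such as the unforced equation in higher dimension [6] and the forced equation in one dimension with a Fourier multiplier [7]. I know of no proof of the Corsi–Montalto theorem other than the original one.

### Results

Fix the integers
$$
n=\sigma+d,\quad \chi=n+8,\quad \tau=n\chi,\quad p=2\chi\tau,\quad s=p+4n,\quad q=s+8\tau .
$$
Note that $\tau\ge10n\ge20$. These values are not optimized.

**Theorem 1.** *Assume (1), and let $f\in H^q(\mathbb T^{\nu+d})$ be real with mean zero. There are $\varepsilon_0,C>0$ such that, for each $0<\varepsilon<\varepsilon_0$, there is a compact set $\mathcal C_\varepsilon\subset[1/2,3/2]$ of measure at least $1-C\varepsilon^{1/q}$ with the following property. For every $\lambda\in\mathcal C_\varepsilon$, equation (2) has a real solution $v$ with $\|v\|_{H^s}\le C\varepsilon^{1/q}$.*

*If $f\in H^{t+8\tau}$ for some $t\ge s$, this same solution belongs to $H^t$. In particular, it is smooth if $f$ is smooth.*

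Since $C^q\subset H^q$, the case $\sigma=\nu$ contains [8, Theorem 1.1].

The proof uses only two properties of the Laplacian, so we work abstractly. Let $X$ be a real Hilbert space with scalar product $\langle\cdot,\cdot\rangle$ and orthonormal basis $(e_j)$. Let $Ae_j=\Omega_j^2e_j$, where
$$
\Omega_j\ge c_0>0,\qquad \#\{j:\Omega_j\le N\}\le C_0N^d\quad(N\ge1).\tag{3}
$$
For $u(\varphi)=\sum u_{\ell j}e^{i\ell\cdot\varphi}e_j$, define the norm of $H^t$ by
$$
\|u\|_t^2=\sum(1+|\ell|+\Omega_j)^{2t}|u_{\ell j}|^2 .
$$
We use the parameter $\zeta=\lambda^{-2}\in I:=[4/9,4]$ and consider
$$
F(u):=D^2u+\zeta\big(1+\varepsilon\langle Au,u\rangle\big)Au=\varepsilon\zeta f.\tag{4}
$$

**Theorem 2.** *Assume (1) and (3), and let $f\in H^q$ be real. For all small $\varepsilon>0$ there is a compact set $\Lambda\subset I$, with $|I\setminus\Lambda|\le C\varepsilon^{1/q}$, such that for $\zeta\in\Lambda$ equation (4) has a real solution with $\|u\|_s\le C\varepsilon^{1/q}$. If $f\in H^{t+8\tau}$ with $t\ge s$, then $u\in H^t$.*

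*Theorem 2 implies Theorem 1.* Take $A=-\Delta$ on the functions of mean zero on $\mathbb T^d$, with a basis of sines and cosines. Let $f_0(\varphi)$ be the $x$-average of $f$, and let $u$ solve (4) with $f-f_0$ in place of $f$. Then $v=u+\varepsilon\zeta D^{-2}f_0$ solves (2). The last term is defined because $f_0$ has mean zero, and by (1) the operator $D^{-2}$ loses $2\sigma\le8\tau$ derivatives. Finally, $\zeta\mapsto\lambda$ is bi-Lipschitz. ∎

By Weyl's bound, the same deduction works on any closed connected Riemannian manifold. Theorem 2 also covers the Dirichlet Laplacian on any bounded domain, where the spaces $H^t$ include the usual boundary compatibility conditions. To my knowledge, these extensions are new for $\nu,d\ge2$.

### What is simpler

The proof in [8] runs a Nash–Moser scheme with tame estimates in low and high norms. It quotes the multiscale proposition of Berti and Bolle [2, Proposition 4.1]. To verify its hypotheses, it bounds chains of singular sites using the quadratic Diophantine condition, and then quotes a clustering argument from [4, §5.3]. A further induction transfers nonresonance conditions between successive approximate solutions.

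Three observations replace all of this.

1. The nonlinearity is cubic, so it enlarges Fourier supports only by a factor of $3$. It is therefore enough to solve the linearized equation in $L^2$ with relative error $1/N$, while enlarging the support by a constant factor.
2. A least-squares Newton step makes sense for every parameter. We can thus construct the limit first and analyze small divisors once, at the limit.
3. After a change of time, high spatial modes are almost uncoupled. It then suffices to *count* resonances. The pigeonhole principle gives a shell containing none, and we cut off the Galerkin solution there.

An induction on scales remains. It is Lemma 6, and it is proved in full.

**Credit.** Newton schemes with Fourier truncation for such problems come from Craig–Wayne [9] and Bourgain [5]. Section 4 is the classical Liouville transformation, used for this equation in [12, 8]. The phase shift, eigenvalue variation and Fubini argument of Section 5 follow [5, 3, 8]. Describing the good parameters through the limit appears in [4, 8]. Iterating a local estimate across a resonance-free region is an idea from localization theory [11, 10]. The least-squares step is that of Tikhonov and Levenberg–Marquardt. No result of these works is used below.

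## 2. Notation and the linear statement

Set
$$
N_0=\lfloor\varepsilon^{-1/q}\rfloor,\qquad\text{so that }\varepsilon\le N_0^{-q}.
$$
Constants $C$ depend only on $\bar\omega$, the data in (1) and (3), and $\|f\|_q$. We always take $\varepsilon$ small, so a positive power of any $N\ge N_0$ absorbs such constants.

We complexify $X$ and extend $\langle\cdot,\cdot\rangle$ bilinearly. The Hermitian product of $H^0$ is $(\cdot,\cdot)$. Its norm and the associated operator norm are both written $\|\cdot\|$.

The *support* of $u$ is the set of $(\ell,j)$ with $u_{\ell j}\neq0$. We write $1_S$ for the projection onto functions supported in $S$. Put
$$
B_N(\ell_0)=\{\ell\in\mathbb Z^\nu:|\ell-\ell_0|\le N\},\qquad J_N=\{j:\Omega_j\le N\}.
$$
Let $P_N=1_{B_N(0)\times J_N}$, and let $E_N$ be its range. For $u:I\to H^t$, let $\|u\|_t^{\rm Lip}$ be the sum of its supremum norm and its Lipschitz constant.

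Sobolev embedding gives $\|u\|_{C^r(\mathbb T^\nu;X)}\le C_r\|u\|_{r+\nu}$. Hence
$$
\|\langle Au_1,u_2\rangle Au_3\|\le C\|u_i\|_2\prod_{i'\ne i}\|u_{i'}\|_{\nu+2}\qquad(i=1,2,3).\tag{5}
$$
The derivative of $F$ is
$$
L_\zeta(u)h=D^2h+\zeta\big(1+\varepsilon\langle Au,u\rangle\big)Ah+2\varepsilon\zeta\langle Au,h\rangle Au .
$$
For $u,u'$ in the unit ball of $H^{\nu+2}$, estimate (5) gives
$$
\begin{aligned}
\|L_\zeta(u)h\|&\le C\|h\|_2,\\
\|L_\zeta(u)h-L_{\zeta'}(u')h\|&\le C\big(|\zeta-\zeta'|+\|u-u'\|_{\nu+2}\big)\|h\|_2.
\end{aligned}\tag{6}
$$

**Proposition 3.** *Let $u:I\to H^s$ be real, with $\|u\|_s^{\rm Lip}\le1$. There is a set $\mathcal G\subset I$ with $|I\setminus\mathcal G|\le C/N_0$ such that the following holds. For every $\zeta\in\mathcal G$, every integer $N\ge N_0$ and every $g\in E_{3N}$, there is $h\in E_{24N}$ with*
$$
\|h\|\le CN^\tau\|g\|,\qquad \|L_\zeta(u(\zeta))h-g\|\le CN^{-2}\|g\|.
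$$

Section 3 deduces Theorem 2 from this proposition. Sections 4–7 prove the proposition.

## 3. Newton's method: proof of Theorem 2

Let $N_k=24^kN_0$. We construct compact sets $I=\Lambda_0\supset\Lambda_1\supset\cdots$ and real maps $u_k:I\to E_{N_k}$, starting from $u_0=0$. Define
$$
r_k=F(u_k)-\varepsilon\zeta P_{N_k}f\in E_{3N_k},\qquad
\delta_k=\sup_{\Lambda_k}\|r_k\|+N_k^{-6\tau}\operatorname{Lip}_{\Lambda_k}r_k ,
$$
where suprema over the empty set are zero. The inductive bounds are
$$
\|u_k\|_s^{\rm Lip}\le1,\qquad \delta_k\le N_k^{1-q}.\tag{7}
$$
They hold for $k=0$, because $\delta_0\le C\varepsilon$.

**The correction.** Write $N=N_k$ and $\kappa=N^{-\tau-2}$. Let $L_k:E_{24N}\to H^0$ be the restriction of $L_\zeta(u_k(\zeta))$. For every $\zeta\in I$, set
$$
G_k=(L_k^*L_k+\kappa^2)^{-1}L_k^*P_{3N},\qquad Z_k=P_{3N}-L_kG_k .
$$
For $g\in E_{3N}$, the vector $G_kg$ is the minimizer of
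$$
\|L_kh-g\|^2+\kappa^2\|h\|^2\qquad(h\in E_{24N}).\tag{8}
$$
It is real when $g$ is real. Comparison with $h=0$ gives $\|G_k\|\le\kappa^{-1}$.

By (6), the norm and the Lipschitz constant of $L_k$ are at most $CN^2$. By the resolvent identity, $G_k$ and $Z_k$ therefore have Lipschitz constants at most $C\kappa^{-4}N^8\le N^{6\tau-1}$. Define
$$
\Lambda_{k+1}=\{\zeta\in\Lambda_k:\|Z_k\|\le1/N\},\qquad h_k=-G_kr_k\ \text{ on }\Lambda_{k+1}.
$$
Extend $h_k$ to $I$ affinely across the gaps of $\Lambda_{k+1}$, and by constants beyond its extreme points. If $\Lambda_{k+1}$ is empty, take $h_k=0$. This extension increases neither the supremum norm nor the Lipschitz constant. Put $u_{k+1}=u_k+h_k$.

**The estimates.** The norm
$$
[Y]=\sup_{\Lambda_{k+1}}\|Y\|+N^{-6\tau}\operatorname{Lip}_{\Lambda_{k+1}}Y
$$
is submultiplicative, and
$$
[r_k]\le\delta_k,\qquad [G_k]\le2N^{\tau+2},\qquad [Z_k]\le2/N .
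$$
Thus $[h_k]\le2N^{\tau+2}\delta_k$. Since $h_k\in E_{24N}$, it follows that
$$
\|h_k\|_t^{\rm Lip}\le C_tN_k^{t+7\tau+2}\delta_k\qquad(t\ge0).\tag{9}
$$
In particular $\|h_k\|_s^{\rm Lip}\le1/N_k$. Summing over the steps so far gives $\|u_{k+1}\|_s^{\rm Lip}\le2/N_0\le1$.

On $\Lambda_{k+1}$ we have
$$
r_{k+1}=Z_kr_k+Q_k-\varepsilon\zeta(P_{24N}-P_N)f,
$$
where
$$
Q_k=\varepsilon\zeta\big(2\langle Au_k,h_k\rangle Ah_k+\langle Ah_k,h_k\rangle Au_{k+1}\big).
$$
By (5) and (7),
$$
[Q_k]\le CN^{2\nu+6}[h_k]^2\le CN^{3\tau}\delta_k^2\le\delta_k/N .
$$
Therefore
$$
\delta_{k+1}\le[r_{k+1}]\le\frac3{N_k}\,\delta_k+C\|(1-P_{N_k})f\|.\tag{10}
$$
The right side is at most $CN_k^{-q}\le N_{k+1}^{1-q}$. This proves (7) for all $k$.

**The limit.** The maps $u_k$ converge on all of $I$ to a real map $u$ with $\|u\|_s^{\rm Lip}\le2/N_0$. On the compact set $\Lambda=\bigcap_k\Lambda_k$ we have $r_k\to0$, so $u$ solves (4) there.

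Apply Proposition 3 to this $u$. We claim that $\mathcal G\subset\Lambda$. Let $\zeta\in\mathcal G$ and $N=N_k$, and let $g\in E_{3N}$ have norm $1$. Take $h$ from the proposition. By (7) and (9), $\|u-u_k\|_{\nu+2}\le CN^{-s}$. Hence (6) gives
$$
\|L_kh-g\|\le CN^{-2}+CN^{-s+\tau+2}\le CN^{-2},\qquad \kappa\|h\|\le CN^{-2}.
$$
The minimum of (8) is thus at most $CN^{-4}$, so $\|Z_k\|\le CN^{-2}\le1/N$. This holds for every $k$, which proves the claim. Consequently $|I\setminus\Lambda|\le C/N_0\le C\varepsilon^{1/q}$.

**Regularity.** Suppose $f\in H^{t+8\tau}$. Since $3/N_k\to0$ and $N_{k+1}/N_k=24$, inequality (10) shows that the sequence $N_k^{t+8\tau}\delta_k$ is bounded. By (9), the series $u=\sum h_k$ converges in $H^t$. ∎

## 4. The Liouville transformation

From now on $u$ is as in Proposition 3, and $L=L_\zeta(u(\zeta))$.

An *$N$-block* is either the set $J_N$ or a singleton $\{j\}$ with $\Omega_j>N$. The $N$-blocks partition the spatial indices. For $M\ge N$, every $M$-block is a union of $N$-blocks.

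**Lemma 4.** *There are a real number $\mu$ and bounded operators $\Phi,T$ on $H^0$, all depending on $\zeta$, such that $\|\Phi^{\pm1}\|\le2$ and*
$$
\Phi^*L\Phi=K:=D^2+\mu A+T\quad\text{on }H^2 .
$$
*They have the following properties for $N\ge N_0$.*

*(i) The operator $T$ is self-adjoint, and its matrix entries depend on $\ell,\ell'$ only through $\ell-\ell'$. Both $\mu-\zeta$ and $T$ have supremum norm and Lipschitz constant in $\zeta$ at most $C\varepsilon$.*

*(ii) There is an operator $T_N$ with $\|T-T_N\|\le N^{-p}$ whose entry between $(\ell,j)$ and $(\ell',j')$ vanishes unless $|\ell-\ell'|\le N$ and $j,j'$ lie in the same $N$-block.*

*(iii) For $\Psi\in\{\Phi,\Phi^*\}$ and $y\in E_N$, one has $\|(1-P_{2N})\Psi y\|_2\le CN^{\nu+2-p}\|y\|$.*

*Proof.* Let $a=\varepsilon\langle Au,u\rangle$, and let $m$ be the mean of $\sqrt{1+a}$ over $\mathbb T^\nu$. Set
$$
\rho=\frac{\sqrt{1+a}}m,\qquad \alpha=D^{-1}(\rho-1),\qquad \psi(\varphi)=\varphi+\bar\omega\,\alpha(\varphi),
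$$
where $\alpha$ has mean zero.

The function $Au$ is bounded in $C^{s-2-\nu}(\mathbb T^\nu;X)$. By (1) and Sobolev embedding, $D^{-1}$ loses at most $\sigma+\nu$ classical derivatives. So $m-1$, $\rho-1$, $D^2\rho^{-1/2}$ and $\alpha$ are all $O(\varepsilon)$ in $C^{p+n}$. The same bounds hold for difference quotients in $\zeta$.

Thus $\psi$ is a diffeomorphism of $\mathbb T^\nu$, with Jacobian $1+D\alpha=\rho$. Its inverse is bounded in $C^{p+n}$ and is uniformly Lipschitz in $\zeta$ in the supremum norm. Define
$$
\Phi y=\rho^{-1/2}\,y\circ\psi .
$$
A change of variables gives $\|\Phi^{\pm1}\|\le2$ and $(\Phi^*)^{-1}y=\rho^{3/2}\,y\circ\psi$.

Since $D(y\circ\psi)=\rho\,(Dy)\circ\psi$, the first-order terms cancel when we differentiate twice:
$$
D^2\Phi y=\rho^{3/2}(D^2y)\circ\psi+(D^2\rho^{-1/2})\,y\circ\psi .
$$
Using $1+a=m^2\rho^2$, we obtain $L\Phi y=\rho^{3/2}(Ky)\circ\psi$, where
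$$
\mu=\zeta m^2,\qquad Ty=Vy+2\varepsilon\zeta\langle w,y\rangle w,
$$
$$
V=(\rho^{-3/2}D^2\rho^{-1/2})\circ\psi^{-1},\qquad w=(\rho^{-1}Au)\circ\psi^{-1}.
$$

(i) The operator $T$ acts pointwise in $\varphi$, and $V,w$ are real. The functions $V/\varepsilon$ and $w$ are bounded in $C^{p+n}$ and uniformly Lipschitz in $\zeta$ in the supremum norm. These facts give (i).

(ii) In addition, $A^{p/2}w$ is bounded in $C^0(\mathbb T^\nu;X)$. Together with the $C^{p+n}$ bound, this gives $\|w-P_{N/2}w\|_{C^0}\le CN^{-p}$. Define $T_N$ by replacing $w$ with $P_{N/2}w$, and $V$ with its Fourier sum over $|\ell|\le N$. It has the required form, and $\|T-T_N\|\le C\varepsilon N^{-p}$.

(iii) The operator $\Phi$ acts only on $\varphi$, with matrix
$$
\Phi_{\ell'\ell}=(2\pi)^{-\nu}\int_{\mathbb T^\nu}\rho^{-1/2}e^{i\phi}\,d\varphi,\qquad
\phi=(\ell-\ell')\cdot\varphi+(\bar\omega\cdot\ell)\alpha .
$$
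Suppose $R=\max(|\ell|,|\ell'|)>2\min(|\ell|,|\ell'|)$. Then $|\nabla\phi|\ge R/4$ and $\|\nabla\phi\|_{C^p}\le CR$. Integrating by parts $p$ times with the operator $-i|\nabla\phi|^{-2}\nabla\phi\cdot\nabla$, which fixes $e^{i\phi}$, gives $|\Phi_{\ell'\ell}|\le CR^{-p}$. By Cauchy–Schwarz,
$$
\|(1-P_{2N})\Psi y\|_2^2\le CN^\nu\sum_{|\ell'|>2N}|\ell'|^{4-2p}\,\|y\|^2\le CN^{2\nu+4-2p}\|y\|^2 .\qquad∎
$$

## 5. Counting resonances

For an $N$-block $J$ and $\theta\in\mathbb R$, let $K_J(\theta)$ be the Hermitian matrix
$$
\operatorname{diag}\big(\mu\Omega_j^2-(\theta+\bar\omega\cdot\ell)^2\big)+T,
$$
with rows and columns restricted to $B_N(0)\times J$. By Lemma 4(i), the submatrix of $K$ on $B_N(\ell_0)\times J$ is a translate of $K_J(\bar\omega\cdot\ell_0)$. Call $(\ell_0,J)$ *$N$-resonant* if this matrix has an eigenvalue of modulus less than $N^{-\tau}$.

**Lemma 5.** *There is a set $\mathcal G\subset I$ with $|I\setminus\mathcal G|\le C/N_0$ such that, for $\zeta\in\mathcal G$ and every integer $N\ge N_0$:*

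*(a) the pair $(0,J_N)$ is not $N$-resonant;*

*(b) for every $N$-block $J$ and every $\ell_0$, there are at most $N^{n+5}$ points $\ell\in B_{N^\chi}(\ell_0)$ such that $(\ell,J)$ is $N$-resonant.*

*Proof.* Fix $N$. We list eigenvalues in increasing order, so that matrix inequalities pass to them by the min–max principle. By (1), the phases $\bar\omega\cdot\ell$ with $\ell\in B_{N^\chi}(\ell_0)$ are separated by at least
$$
\gamma(2N^\chi)^{-\sigma}>N^{-\tau}.\tag{11}
$$
Put $\beta=\sum_i|\bar\omega_i|$, and note that $1/4\le\mu\le5$.

*High blocks.* Let $J=\{j\}$ with $\Omega_j>4(\beta+1)N$. If $|\theta|\le(\beta+1)N$, then $K_J(\theta)\ge1$. On the half-lines $\pm\theta\ge(\beta+1)N$, we have $\mp\partial_\theta K_J\ge2N$. So each eigenvalue has modulus less than $N^{-\tau}$ on at most two intervals, each of length at most $N^{-\tau-1}$. By (11), there are at most $2(2N+1)^\nu$ resonant points. This proves (b) for these blocks, for every $\zeta$.

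*The remaining blocks.* By (3), their matrices have at most $CN^n$ eigenvalues in total. Let $\Theta(\zeta)$ be the set of $\theta$ at which one of these eigenvalues has modulus less than $2N^{-\tau}$. The matrices are at most $-1$ when $|\theta|>CN$, so $\Theta(\zeta)\subset[-CN,CN]$.

By Lemma 4(i) and $A\ge c_0^2$, each eigenvalue increases with $\zeta$, with difference quotients at least $c_0^2/2$. Hence, for every $\theta$,
$$
|\{\zeta\in I:\theta\in\Theta(\zeta)\}|\le CN^{n-\tau}.
$$
Fubini's theorem gives $\int_I|\Theta(\zeta)|\,d\zeta\le CN^{n+1-\tau}$. Outside a set of $\zeta$ of measure at most $CN^{-2}$, we therefore have
$$
0\notin\Theta(\zeta),\qquad|\Theta(\zeta)|\le N^{n+3-\tau}.
$$

The first property gives (a). For (b), note that $\|\partial_\theta K_J\|\le CN$ within distance $1$ of $\Theta(\zeta)$. If $(\ell,J)$ is $N$-resonant, the interval of length $N^{-\tau-2}$ centered at $\bar\omega\cdot\ell$ thus lies in $\Theta(\zeta)$. By (11), these intervals are disjoint for $\ell\in B_{N^\chi}(\ell_0)$. So there are at most $N^{n+5}$ of them.

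Summing the excluded measures over $N\ge N_0$ finishes the proof. ∎

## 6. Cutting off in a resonance-free shell

**Lemma 6.** *Let $\zeta\in\mathcal G$, let $M\ge N_0$ be an integer, and let $J$ be an $M$-block. Suppose $(\ell_0,J)$ is not $M$-resonant. Then, for every $g$ supported in $B_{M/2}(\ell_0)\times J$, there is $h$ supported in $B_M(\ell_0)\times J$ with*
$$
\|h\|\le M^\tau\|g\|,\qquad\|Kh-g\|\le M^{-n}\|g\|.
$$

*Proof.* We use induction on $M$, for all $\ell_0$ and $J$ at once. Normalize $\|g\|=1$, and put $B=B_M(\ell_0)\times J$. By nonresonance, there is $v$ supported in $B$ with
$$
1_BKv=g,\qquad\|v\|\le M^\tau .
$$

If $M\le N_0^\chi$, then $\varepsilon\le N_0^{-p}\le M^{-2\tau}$. In this case $h=v$ works, because
$$
\|Kv-g\|=\|(1-1_B)Tv\|\le C\varepsilon M^\tau\le M^{-n}.
$$

Otherwise, put $N=\lceil M^{1/\chi}\rceil$. Then $N_0\le N<M$ and $N^\chi/2\le M\le N^\chi$.

**Step 1: choose a shell.** Fix an $N$-block $J'\subset J$. The region $M/2<|\ell-\ell_0|\le M$ contains at least $M/(10N^2)>N^{n+5}$ disjoint shells of the form
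$$
\{\ell:d_R(\ell)\le2N^2\},\qquad d_R(\ell):=\big||\ell-\ell_0|-R\big|,\quad R\in\mathbb N .
$$
By Lemma 5(b), one of them contains no $\ell$ for which $(\ell,J')$ is $N$-resonant. Let $R=R(J')$ be its radius.

**Step 2: $v$ is small in the middle of the shell.** Write $v_\ell=1_{\{\ell\}\times J'}v$. Suppose $d_R(\ell)\le2N^2-N$, so that $B_N(\ell)$ lies in the shell. Apply the induction hypothesis at scale $N$ to the pair $(\ell,J')$, with right side $v_\ell$. It gives $y$ supported in $B_N(\ell)\times J'$ with
$$
\|y\|\le N^\tau\|v_\ell\|,\qquad\|v_\ell-Ky\|\le N^{-n}\|v_\ell\|.
$$
The support of $y$ lies in $B$ and is disjoint from that of $g$. Hence $(v,Ky)=(Kv,y)=(g,y)=0$, and so
$$
\|v_\ell\|^2=(v,\,v_\ell-Ky).
$$
Split this scalar product into its parts inside and outside $B_{2N}(\ell)\times J'$. Outside that set, $v_\ell-Ky$ agrees with $-(T-T_N)y$, by Lemma 4(ii). Since $N^{-n}(4N+1)^{\nu/2}\le1/2$, we obtain
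$$
\|v_\ell\|\le\frac12\max_{|\ell'-\ell|\le2N}\|v_{\ell'}\|+N^{\tau-p}\|v\|.
$$
Each application of this inequality increases $d_R$ by at most $2N$. Starting from $d_R(\ell)\le N$, we may therefore apply it $N$ times. This gives
$$
\|v_\ell\|\le(2^{-N}+2N^{\tau-p})\|v\|\le3N^{\tau-p}M^\tau\qquad\text{when }d_R(\ell)\le N.\tag{12}
$$

**Step 3: cut off.** Set
$$
S=\bigcup_{J'\subset J}B_{R(J')}(\ell_0)\times J',\qquad h=1_Sv,
$$
where the union runs over the $N$-blocks in $J$. Then $\|h\|\le M^\tau$. Also $\operatorname{supp}g\subset S\subset B$, so $1_SKv=g$. Since $D^2+\mu A$ is diagonal,
$$
Kh-g=(T1_S-1_ST)v .
$$

Replacing $T$ by $T_N$ changes the right side by at most $2N^{-p}M^\tau$. A nonzero entry of $T_N1_S-1_ST_N$ joins a site in $S$ to a site outside $S$. The two sites lie in the same $N$-block, and their $\ell$-coordinates differ by at most $N$. This commutator therefore involves only the components $v_\ell$ estimated in (12).

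There are at most $\#B\le CM^n$ such components over all blocks $J'$, and $\|T_N\|\le1$. Finally, $N^{\tau-p}=N^{\chi(n-2\tau)}\le M^{n-2\tau}$. Thus
$$
\|Kh-g\|\le CM^{n/2}N^{\tau-p}M^\tau\le CM^{3n/2-\tau}\le M^{-n}.\qquad∎
$$

## 7. Proof of Proposition 3

Take $\mathcal G$ from Lemma 5. Let $\zeta\in\mathcal G$ and $N\ge N_0$, and let $g\in E_{3N}$ have norm $1$. Put $g'=P_{6N}\Phi^*g$.

By Lemma 5(a), we may apply Lemma 6 with $M=12N$, $\ell_0=0$ and $J=J_M$. It gives $y\in E_{12N}$ with
$$
\|y\|\le CN^\tau,\qquad\|Ky-g'\|\le CN^{-n}.
$$
Set $h=P_{24N}\Phi y$. Then $\|h\|\le CN^\tau$, and
$$
Lh-g=(\Phi^*)^{-1}\big(Ky-g'-(1-P_{6N})\Phi^*g\big)-L(1-P_{24N})\Phi y .
$$
Lemma 4(iii) and (6) now give
$$
\|Lh-g\|\le C\big(N^{-n}+N^{\nu+2-p}+N^{\nu+2-p+\tau}\big)\le CN^{-2}.
$$
This proves Proposition 3, and with it Theorems 2 and 1. ∎
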